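# One spike train determines the network: Hawkes processes with hidden neurons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hawkes processes are used to infer neuronal connectivity, although most neurons are never recorded. We prove that in a finite linear Hawkes network the law of any nonempty set of recorded neurons, even a single one, determines the weighted graph of everything upstream of it. The only ambiguity is the merging of hidden neurons with identical outputs. The interaction functions between recorded neurons are always determined. These results need no assumption on the kernel shapes, the graph or the number of hidden neurons. We also estimate the hidden network, generically at a nearly parametric rate, identify the hidden interaction functions, and prove versions for nonlinear networks with inhibition. The main tool is Ax's theorem on the transcendence of exponentials.

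## 1. Introduction

Let $V$ be a finite set of neurons and let $N=(N_i)_{i\in V}$ be a stationary Hawkes process with intensities

$$\lambda_j(t)=\phi\Big(\nu_j+\sum_{i\in V}\int_{(-\infty,t)}h_{ij}(t-s)\,N_i(ds)\Big).\tag{1}$$

Hansen, Reynaud-Bouret and Rivoirard [HRR] gave a Lasso estimator of $(\nu,h)$, with the aim of recovering the connectivity graph $\{i\to j:h_{ij}\ne0\}$. Their theory requires all of $N$ to be observed. So do its recent high-dimensional successors [RRS, L+].

In an experiment one records only $N_O=(N_u)_{u\in O}$ for a small set $O\subset V$, and $V$ itself is unknown. Hidden neurons distort the fitted interactions, and common input creates spurious ones [N, B+, RMB, CS]. The basic question is therefore: *what does the law of $N_O$ determine about the true network?*

Methods for fitting models with hidden neurons go back to [N, PL]. The strongest identification results known to me are the following.

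- Mogensen [M] identifies integrated interactions between recorded neurons when the graph is known to contain a suitable instrument.
- Jin and Huang [JH] identify latent components and the causal graph from ranks of covariance matrices. They assume that all kernels are proportional to one function, that a rank-faithfulness condition holds, and that latent components have observed surrogates reached along paths of a restricted form.
- Mossel and Sridhar [MS] recover the undirected graph among the recorded neurons when every kernel jumps at lag zero and then decreases. Their method is efficient and does not need stationarity.

We answer the question completely for the weighted graph of a linear network, and under explicit nondegeneracy conditions for the kernels and for nonlinear networks. To my knowledge, Theorems 1–4 below are new.

## 2. Results

The recorded set $O\neq\emptyset$ is fixed, and all other neurons are called *hidden*. A neuron with no directed path to $O$ cannot affect $N_O$, so we always delete such neurons. When two networks are compared, they may have different sizes, and primes refer to the second.

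A *linear network* has $\phi(x)=x$, rates $\nu_i>0$, and integrable kernels $h_{ij}\ge0$ vanishing on $(-\infty,0]$. Its *connectivity matrix* $\Gamma$, with entries $\gamma_{ij}=\int h_{ij}$, has spectral radius less than $1$.

### The graph

A *lumping* is a partition of $V$ in which each recorded neuron is a block by itself and, for any blocks $B,B'$, the sum $\sum_{j\in B'}\gamma_{ij}$ is the same for all $i\in B$. The *quotient* has this common value as its weight from $B$ to $B'$, and has rates $\sum_{i\in B}\nu_i$.

There is a coarsest lumping (see §4). We call its quotient the *reduced form* of $(\nu,\Gamma)$. A network is *reduced* if its only lumping is the partition into singletons. This holds, for example, when the hidden neurons have distinct total outputs $\sum_j\gamma_{ij}$.

**Theorem 1.** *Suppose that two linear networks give the same law to $N_O$. Then:*

*(a) their reduced forms coincide, up to relabelling the hidden blocks;*

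*(b) $\nu_u=\nu'_u$ and $h_{uv}=h'_{uv}$ a.e. for all $u,v\in O$.*

*Conversely, any two pairs $(\nu,\Gamma)$ with the same reduced form can be given kernels for which the laws of $N_O$ agree.*

Thus, among reduced networks, one recorded neuron determines the number of neurons upstream of it, all their rates and all their connection weights. Feedback loops are allowed.

Lumpings are the equitable partitions of colour refinement. They are known to classify Poisson branching processes on graphons when the whole family tree is observed [HHL]. Part (a) uses only the numbers of recorded spikes.

### Estimation

Fix $L>1$. Let $\Theta_M$ be the set of pairs $\theta=(\nu,\Gamma)$ on $M$ neurons, including $O$, such that $\nu_i\in[1/L,L]$, $\Gamma\ge0$, and all entries of $\sum_{k\geq 0}\Gamma^k$ are at most $L$.

**Theorem 2.** *There is an estimator $(\hat M,\hat\theta)$, using only $L$ and the recorded spike counts in the unit bins of $[0,T]$, with the following property. Let the true network be linear and reduced, with compactly supported kernels and $\theta\in\Theta_M$. Then there is $\rho>0$ such that, with probability tending to $1$, we have $\hat M=M$ and, after relabelling hidden neurons,*

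$$\|\hat\theta-\theta\|\le T^{-\rho}.$$

*For every directed graph and Lebesgue-almost every $\theta$ with that graph, the bound improves to $T^{-1/2+o(1)}$.*

In particular, thresholding $\hat\Gamma$ at $1/\log T$ recovers the whole graph with probability tending to $1$.

### The hidden kernels

Moving all spikes of each neuron $i$ by $\tau_i$ replaces $h_{ij}$ by $h_{ij}(\cdot+\tau_i-\tau_j)$. If $\tau=0$ on $O$, this *clock shift* leaves $N_O$ unchanged.

Let $d(i)$ be the length of a shortest directed path from $i$ to $O$, and put $V_n=\{i:d(i)\le n\}$. The *fingerprint* of a hidden neuron $i$ is the vector of functions $(h_{ij})_{j:\,d(j)=d(i)-1}$. We use two conditions on a linear network.

- It is *separated* if no two hidden neurons at the same distance have fingerprints that are translates of each other.
- It is *regular* if its kernels are bounded, each limit $\beta_i=h_{ii}(0+)$ exists, and, whenever $\beta_i>0$, the sets $\{h_{ji}=c\}$ are Lebesgue-null for all $j$ and all $c>0$.

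Distinct nonzero weights imply separation. Exponential kernels are regular, and so are arbitrary bounded kernels with $h_{ii}(0+)=0$.

**Theorem 3.** *Two regular, separated linear networks give the same law to $N_O$ if and only if they coincide up to relabelling and clock shifts of the hidden neurons.*

### Inhibition

We now allow signed kernels supported in a bounded interval $[0,A]$, and consider stationary solutions of (1). See [BM] for their existence.

**Theorem 4.** *Suppose that two such networks give the same law to $N_O$.*

*(a) Let $\phi(x)=x_+$, as in [HRR]. Assume that in both networks $\nu>0$, the kernels are Lipschitz on $\mathbb R$, and the number of spikes in $[0,1]$ has a finite exponential moment. If $u,v\in O$ and $\nu_v+h_{uv}>0$ everywhere, then $h_{uv}=h'_{uv}$.*

*(b) Let both networks have the same continuous injective link $\phi:\mathbb R\to(0,\infty)$. Fix a delay $\delta>0$ and an integer $r\ge0$. Assume that all kernels vanish on $(-\infty,\delta)$ and are $C^r$ on $[\delta,\infty)$. Call*

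$$J_{ij}=\big(h_{ij}(\delta),\dots,h_{ij}^{(r)}(\delta+)\big)$$

*the onset of $h_{ij}$. Assume that in each network nonzero kernels have nonzero onsets, and that the fingerprints of hidden neurons at the same distance have distinct onset vectors. Then the two networks coincide up to relabelling the hidden neurons.*

Part (b) covers softplus and sigmoid networks with arbitrary excitation and inhibition.

**Scope.** The theorems assume that the finite Hawkes model is exact. The estimator is not claimed to be computationally efficient, and the recording time it needs may be very large. I do not classify the hidden kernels of networks that fail the conditions of Theorem 3, nor the hidden part of a network with link $x_+$.

## 3. Preliminaries

In a linear network, a spike of $i$ at time $s$ has, for each $j$, a Poisson process of children of type $j$ with intensity $h_{ij}(\cdot-s)$. Let $C_{i,s}$ be the *cluster* formed by this spike and all its descendants, and put $C_i=C_{i,0}$. The process $N$ is the superposition of a Poisson process of clusters with intensity

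$$Q=\sum_i\nu_i\int \operatorname{law}(C_{i,s})\,ds$$

[HO]. The size $W$ of a cluster has a finite exponential moment [HRR, Lemma 1]. Given the family tree and its types, the parent–child lags are independent and have densities.

We use the following published results.

**Ax's theorem** [A, Theorem 3]. If $w_1,\dots,w_n\in\mathbb C[[t_1,\dots,t_p]]$ have no constant term and are linearly independent over $\mathbb Q$, then

$$\operatorname{trdeg}_{\mathbb C}\mathbb C(w_1,\dots,w_n,e^{w_1},\dots,e^{w_n})\ge n+\operatorname{rank}(\partial w_a/\partial t_b).$$

**Lévy–Khintchine uniqueness** [K, Chapter 3]. Let $\alpha$ be a locally finite measure and $\Pi$ a measure on nonzero locally finite measures. Suppose that

$$\langle\alpha,v\rangle+\int(1-e^{-\langle\mu,v\rangle})\,\Pi(d\mu)$$

is finite for every continuous, compactly supported $v\ge0$. Then these values determine $\alpha$ and $\Pi$.

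**Mecke's formula and the Poincaré inequality** [LP, Theorems 4.1 and 18.7]. For a Poisson process $\eta$ with intensity $\mu$,

$$\mathbb E\sum_{x\in\eta}F(x,\eta)=\int\mathbb EF(x,\eta+\delta_x)\,\mu(dx),\qquad \operatorname{Var}F(\eta)\le\int\mathbb E\big(F(\eta+\delta_x)-F(\eta)\big)^2\mu(dx),$$

for nonnegative and square-integrable $F$ respectively.

For $U\subset V$, let $C^U$ be the restriction of a cluster to $U$. Let $Q^U$ be the corresponding image of $Q$ on nonempty configurations. By Lévy–Khintchine uniqueness, the law of $N_U$ determines $Q^U$. Restricting $Q^O$ to configurations whose first spike lies in $[0,1]$, we see that the law of $N_O$ determines

$$\sum_i\nu_i\,\mathbb E\,\Phi(C_i^O)\tag{2}$$

for every integrable, translation-invariant $\Phi$ with $\Phi(\emptyset)=0$.

## 4. Proof of Theorem 1

Let $n(C)\in\mathbb N^O$ count the recorded spikes of $C$. For $t=(t_u)_{u\in O}$ put

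$$G_i(t)=\mathbb Ee^{t\cdot n(C_i)},\qquad \Psi(t)=\sum_i\nu_i\,(G_i(t)-1).$$

These functions are analytic near $0$, and $\Psi$ is determined by the law of $N_O$, by (2). Since $i$ has a path to $O$, we have $G_i\not\equiv1$. The Poisson offspring law gives

$$\log G_i=t_i+\sum_j\gamma_{ij}(G_j-1),\tag{3}$$

where $t_i=0$ for hidden $i$.

To compare two networks we work in their disjoint union $V^*=V\sqcup V'$. Both copies of $u\in O$ carry the same variable $t_u$, and (3) holds on all of $V^*$.

**Lemma 5.** *(i) The variables $t_u$ and the distinct functions among $G_i-1$, $i\in V^*$, are linearly independent over $\mathbb R$.*

*(ii) Let $\chi$ be a real linear functional on their span. Every complex polynomial relation among the $G_i$ remains true when each $G_i$ is replaced by the number $e^{\chi(\log G_i)}$.*

*Proof.* Let $\mathcal L$ be the $\mathbb Q$-span of the $t_u$ and the $\log G_i$, and let $w_1,\dots,w_n$ be a basis. Let $\mathbb K$ be the algebraic closure of $\mathbb C(e^{w_1},\dots,e^{w_n})$ inside the fraction field of $\mathbb C[[t]]$.

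Every $e^w$ with $w\in\mathcal L$ lies in $\mathbb K$. In particular $G_i\in\mathbb K$, so (3) gives $\mathcal L\subset\mathbb K(t)$. The Jacobian of $(w_1,\dots,w_n)$ has rank $|O|$, because $\mathcal L$ contains every $t_u$. Ax's theorem therefore gives

$$\operatorname{trdeg}_{\mathbb C}\mathbb K(t)\ge n+|O|.$$

But $\mathbb K(t)$ is algebraic over the field generated by the $n+|O|$ elements $e^{w_a}$ and $t_u$. These elements must therefore be algebraically independent.

Finitely many distinct exponentials $e^w$, $w\in\mathcal L$, are distinct Laurent monomials in $e^{w_1/q},\dots,e^{w_n/q}$ for some integer $q$. Hence they are linearly independent over $\mathbb C$. Moreover the $t_u$ are algebraically independent over $\mathbb K$. Since $1$ and the $G_i$ are such exponentials, (i) follows.

For (ii), group the monomials $\prod G_i^{k_i}$ of a relation according to the value of $w=\sum k_i\log G_i$. By linear independence, the coefficients in each group sum to zero. After the substitution, all monomials of that group take the same value $e^{\chi(w)}$. ∎

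**Proposition 6.** *If $\Psi=\Psi'$, then the reduced forms coincide.*

*Proof.* Write $i\sim j$ if $G_i=G_j$. By (3) and Lemma 5(i), equivalent neurons have the same $t_i$ and the same total weight into each class. So $\sim$ restricts to a lumping of each network.

This lumping is the coarsest one. Indeed, for $t\le0$, counting one generation at a time shows that $G$ is the limit of the iterates of

$$g\mapsto\Big(\exp\big(t_i+\textstyle\sum_j\gamma_{ij}(g_j-1)\big)\Big)_i,$$

started from $g\equiv1$. Each iterate is constant on the blocks of any lumping.

Summing over the classes $B$ of $V^*$, and writing $G_B$ for the common function on $B$,

$$0=\Psi-\Psi'=\sum_B\Big(\sum_{i\in B\cap V}\nu_i-\sum_{i\in B\cap V'}\nu'_i\Big)(G_B-1).$$

Every coefficient vanishes, by Lemma 5(i). As all rates are positive, every class meets both networks. The bijection $B\cap V\mapsto B\cap V'$ preserves recorded labels, rates and weights. ∎

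This proves (a), and also $\nu_u=\nu'_u$ for $u\in O$.

For the converse, take $h_{ij}=\gamma_{ij}k$ with one fixed probability density $k$ on $(0,\infty)$. Replacing each type by its block turns the cluster construction of the network into that of its reduced form, and does not change $N_O$.

**Proof of (b).** We use Lemma 5(ii) to switch off the hidden neurons. Fix $\omega\in\mathbb R$ and $u,v\in O$. For $t\le0$ let

$$\Sigma_{uv}=\sum_i\nu_i\,\mathbb E\Big[e^{t\cdot n(C_i)}\sum e^{\mathrm i\omega(s'-s)}\Big],$$

where the inner sum runs over ordered pairs of distinct spikes $(u,s),(v,s')$ of $C_i$. By (2), $\Sigma_{uv}=\Sigma'_{uv}$.

Weighting the law of $C_i$ by $e^{t\cdot n(C_i)}/G_i$ produces a cluster with kernels $h_{jk}G_k$. This follows by tilting the Poisson process of subclusters at each spike. Put

$$D=\operatorname{diag}(G_i),\qquad \hat h_{jk}=\int h_{jk}(s)e^{\mathrm i\omega s}ds,\qquad m=\nu D(I-\Gamma D)^{-1},\qquad R=(I-\hat hD)^{-1},$$

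where $\nu$ and $m$ are row vectors. In the weighted network, whose clusters start at rates $\nu_iG_i$, the number $m_k$ is the rate of spikes of type $k$. The number $R_{kv}$ is the mean of $\sum_{(v,s)\in C_k}e^{\mathrm i\omega s}$. Splitting pairs according to their last common ancestor gives the usual second-order formula (compare [JHR]):

$$\Sigma_{uv}=\sum_k m_k\big(\overline{R_{ku}}\,R_{kv}-\delta_{ku}\delta_{kv}\big).\tag{4}$$

The right side is a rational function of the real diagonal entries of $D$, with denominator nonzero on $[0,1]^V$. After clearing denominators, $\Sigma_{uv}=\Sigma'_{uv}$ is thus a polynomial relation among the $G_i$, $i\in V^*$.

For $r>0$ and $\xi\in(0,1)$, Lemma 5(i) allows us to define $\chi$ by

$$\chi(G_i-1)=-r,\qquad \chi(t_k)=\log\xi+r\sum_j\gamma_{kj}\quad(k\in O).$$

By (a), the last sum is the same in both networks. The substitution of Lemma 5(ii) sends $G_k$ to $\xi$ for both copies of each recorded $k$. It sends each hidden $G_i$ to $\exp(-r\sum_j\gamma_{ij})$, which tends to $0$ as $r\to\infty$.

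Hence the right sides of (4) for the two networks agree when $D$ equals $\xi$ on $O$ and $0$ elsewhere. Their coefficient of $\xi^2$ is

$$\nu_u\hat h_{uv}+\nu_v\overline{\hat h_{vu}}.$$

This is the Fourier transform of $\nu_uh_{uv}(s)+\nu_vh_{vu}(-s)$. Since $\omega$ is arbitrary, that function is the same in both networks. Restricting to $s>0$ gives $h_{uv}=h'_{uv}$. ∎

## 5. Proof of Theorem 2

Write $\kappa_\alpha(\theta)=\partial^\alpha\Psi(0)$ for the integrated cumulants. Those of order at most three were used for fully observed networks in [A+]. Set

$$K=\lceil\log\log T\rceil,\qquad b=\lceil\log^2T\rceil,\qquad \varepsilon_T=T^{-1/2}e^{(\log\log T)^3}.$$

Let $\hat c_\alpha(b)$ be the empirical joint cumulant of the recorded counts in the $n=\lfloor T/b\rfloor$ blocks $I_k=(kb,(k+1)b]$. Put $\hat\kappa_\alpha=\hat c_\alpha(b+1)-\hat c_\alpha(b)$.

**The estimator.** Let $\hat M$ be the least integer for which some $\hat\theta\in\Theta_{\hat M}$ satisfies

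$$\max_{1\le|\alpha|\le K}|\kappa_\alpha(\hat\theta)-\hat\kappa_\alpha|\le\varepsilon_T,\tag{5}$$

and choose such a $\hat\theta$ measurably. If there is none, return an arbitrary value.

**Lemma 7.** *With probability tending to $1$, the true $\theta$ satisfies (5).*

*Proof.* Here $c$ is a constant that depends on the network and may change from line to line. By [HRR, Lemma 1 and Proposition 2], $\|W\|_p\le cp$ and $\|N(I_k)\|_p\le cpb$ for all $p\ge1$, where $N(I_k)$ counts spikes of all types.

*Bias.* The true cumulant of the counts in one block is

$$c_\alpha(b)=\sum_i\nu_i\,\mathbb E\sum_{\mathbf x}(b-\operatorname{diam}\mathbf x)_+ .$$

Here $\mathbf x$ runs over tuples of spikes of $C_i$, with repetition allowed, having $\alpha_u$ entries of type $u$. The same expression with summand $1$ equals $\kappa_\alpha$. If the kernels are supported in $[0,A]$, then $\operatorname{diam}\mathbf x\le AW$. Hence

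$$|c_\alpha(b+1)-c_\alpha(b)-\kappa_\alpha|\le\sum_i\nu_i\,\mathbb E[W^K;W>b/A]\le(cK)^Ke^{-b/c}=o(1/T).$$

*Fluctuations.* Let $X=\sum_{k<n}\prod_uN_u(I_k)^{\alpha_u}$. Adding a cluster $C$ of size $W$ changes $X$ by at most $K\sum_kC(I_k)(N(I_k)+W)^K$. The $L^2$ norm of this quantity over $N$ is at most $K\,C([0,T])\,(cKb+W)^K$. The integral of $C([0,T])^2$ over all translates of $C$ is at most $TW^2$. The Poincaré inequality therefore gives

$$\operatorname{Var}(X/n)\le(cKb)^{cK}/T.$$

There are at most $(K+1)^{|O|}$ multi-indices. By Chebyshev's inequality, with probability tending to $1$, all empirical moments for block lengths $b$ and $b+1$ are within $(cKb)^{cK}T^{-1/2}$ of their means.

A cumulant is a sum of at most $K^K$ products of moments, each of total order at most $K$ and with coefficient at most $K!$ in absolute value. Passing to cumulants thus costs another factor $(cKb)^{cK}$. Finally, $(cKb)^{cK}\le e^{c'(\log\log T)^2}$ for a constant $c'$. ∎

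**Consistency and the polynomial rate.** Each $\Theta_m$ is compact and semialgebraic. Differentiating (3) shows that every $\kappa_\alpha$ lies in the Noetherian ring $\mathbb R[\nu,\Gamma,1/\det(I-\Gamma)]$. The ideal generated by the functions $\kappa_\alpha(\cdot)-\kappa_\alpha(\theta)$ is therefore generated by finitely many of them. So there is $K_0$ such that, for all $m\le M$ and $\theta'\in\Theta_m$,

$$\Delta(\theta'):=\max_{|\alpha|\le K_0}|\kappa_\alpha(\theta')-\kappa_\alpha(\theta)|$$

vanishes exactly when $\Psi'=\Psi$.

Apply Proposition 6, after deleting from $\theta'$ any neurons with no path to $O$. Since $\theta$ is reduced, $\Delta$ has no zero on $\Theta_m$ for $m<M$, and so has a positive minimum there. Its zeros on $\Theta_M$ form the finite set $\mathcal Z$ of relabellings of $\theta$. The Łojasiewicz inequality [BCR, Corollary 2.6.7] gives $c,\rho_0>0$ with

$$\operatorname{dist}(\theta',\mathcal Z)\le c\,\Delta(\theta')^{\rho_0}\qquad(\theta'\in\Theta_M).$$

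On the event of Lemma 7, for large $T$, we have $\hat M\le M$ and $\Delta(\hat\theta)\le2\varepsilon_T$. The first assertion follows.

**The generic rate.** For almost every $\theta$ with a given graph, the following hold.

1. The nonzero entries of $\Gamma$ are linearly independent over $\mathbb Q$.
2. The vectors $(\nu_j,(\gamma_{ij})_i)$, for $j$ with at least one incoming edge, are pairwise non-proportional.

Call a direction $(\dot\nu,\dot\Gamma)$ *admissible* if $\dot\gamma_{ij}\ge0$ whenever $\gamma_{ij}=0$. We show that an admissible direction with $\dot\Psi=0$ is zero.

First, the $G_i$ are algebraically independent. If $\sum k_i\log G_i=0$ with rational $k_i$, then (3) and Lemma 5(i) give $k_u=0$ on $O$ and $k\Gamma=0$. Every hidden row of $\Gamma$ is nonzero, so condition 1 gives $k=0$. Distinct monomials in the $G_i$ are therefore distinct exponentials, and these are linearly independent.

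Let $m=\nu D(I-\Gamma D)^{-1}$ as before, and put

$$\ell_j=\nu_j+\sum_im_i\gamma_{ij},\qquad\dot\ell_j=\dot\nu_j+\sum_im_i\dot\gamma_{ij}.$$

Then $G_j=m_j/\ell_j$, so the $m_i$ are also algebraically independent. Differentiating (3) in the parameters gives

$$0=\dot\Psi=\sum_j\dot\ell_j\Big(\frac{m_j}{\ell_j}-1\Big),$$

which is therefore an identity in free variables $m_i$.

Suppose that $\ell_j$ is nonconstant. By condition 2, only the $j$th term can have a pole along $\{\ell_j=0\}$. Since $\nu_j>0$, the form $\ell_j$ does not divide $m_j$. Hence $\dot\ell_j=c_j\ell_j$ for a constant $c_j$.

The quadratic part of the identity now reads $\sum_{j}\sum_i\dot\gamma_{ij}m_im_j/\nu_j=0$, where $j$ runs over the neurons with no incoming edge. All these $\dot\gamma_{ij}$ are nonnegative, so they vanish. Thus $\dot\ell_j=c_j\ell_j$ for every $j$, and $\sum_jc_j(m_j-\ell_j)=0$. Comparing coefficients of $m_i$ gives $c=\Gamma c$. Hence $c=0$, and the direction is zero.

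The kernels of the Jacobians of $(\kappa_\alpha)_{|\alpha|\le K_0}$ at $\theta$ stabilize as $K_0$ grows. After enlarging $K_0$, the Jacobian is therefore nonzero on the compact set of admissible unit vectors. Taylor's formula gives $\|\theta'-\theta\|\le c\,\Delta(\theta')$ for $\theta'\in\Theta_M$ near $\theta$. The error is thus at most $2c\,\varepsilon_T=T^{-1/2+o(1)}$. ∎

**Remark: integrated cumulants of unbounded order are needed.** Take $O=\{u,v\}$ with unit rates, and write $x=e^{t_u}-1$, $y=e^{t_v}-1$. An edge $u\to v$ of weight $1$ adds $(1+x)(e^y-1)$ to $\Psi$. Given $K$, choose $c_k$ such that $\sum_{k=1}^{K+1}c_ke^{kx}$ agrees with $1+x$ to order $K$. To that order, the edge contributes

$$\sum_kc_k\big[(e^{kx+y}-1)-(e^{kx}-1)\big].$$

Each term in round brackets is the contribution of a hidden neuron without inputs. Add the positive terms to the network without the edge, and the negative terms, with their signs reversed, to the network with it. The two networks then have the same $\kappa_\alpha$ for all $|\alpha|\le K$.

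## 6. Proof of Theorem 3

Only the "only if" part needs proof. We enlarge the recorded set one layer at a time.

**Induction hypothesis.** After relabelling and shifting hidden clocks in the second network, $V_n=V_n'=:U$, and $N_U$ and $N'_U$ have the same law.

This holds for $n=0$. A shifted network has the same cluster construction, although its kernels need not vanish at negative times.

For a function $f$ on $V\times\mathbb R$ that equals $1$ outside $U\times\mathbb R$, write

$$F(C)=\prod_{(j,s)\in C}f_j(s),\qquad G_i[f](s)=\mathbb EF(C_{i,s}).$$

### Step 1. The effect of one spike is determined

We show that $C_u^U$ has the same law in both networks, for each $u\in U$. The argument uses bursts of $k$ nearly simultaneous spikes, for all $k$. Bursts of two or three spikes are used, in a different way, in [MS].

Let $f$ be continuous, with $0<f\le1$ and $1-f$ compactly supported. Put $g=G_u[f](0)$, $\beta=\beta_u$, $\lambda=\lambda_u(0)$, and

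$$\ell_C(t)=\sum_{(j,s)\in C}h_{ju}(t-s).$$

Both $\sup\ell_C$ and $\int\ell_C$ are at most a constant times $W$. Hence $\int(e^{y\ell_C(0)}-1)\,Q(dC)<\infty$ for small $y>0$, and $\lambda$ has a finite exponential moment. We claim that

$$\lim_{\epsilon\downarrow0}\frac{k!}{\epsilon^k}\,\mathbb E\Big[F(N)\binom{N_u((0,\epsilon])}{k}\Big]=g^k\,\mathbb E\Big[F(N)\prod_{a=0}^{k-1}(\lambda+a\beta)\Big].\tag{6}$$

It suffices to prove this for an unshifted network, since clock shifts can be absorbed into $f$ and the position of the window.

Each spike is either the root of a cluster or the child of another spike. Applying Mecke's formula to each of these Poisson families gives

$$\mathbb E\sum_{t\in N_u}\Phi(t,N)=\int\mathbb E\big[\lambda_u(t)\,\Phi(t,N+C_{u,t})\big]dt,$$

with $C_{u,t}$ independent of $N$. Apply this $k$ times, starting with the latest spike. The expectation on the left of (6) becomes

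$$\int_{0<t_1<\dots<t_k\le\epsilon}\mathbb E\Big[F(N)\prod_{a=1}^kF(C_{u,t_a})\Big(\lambda_u(t_a)+\sum_{b<a}\ell_{C_{u,t_b}}(t_a)\Big)\Big]dt,$$

with independent added clusters.

As $\epsilon\to0$, we have $\lambda_u(t_a)\to\lambda$ in $L^1$, by continuity of translation in $L^1$. With probability tending to $1$, no added cluster has a second spike before time $\epsilon$, and then $\ell_{C_{u,t_b}}(t_a)=h_{uu}(t_a-t_b)\to\beta$. The function $F$ is continuous under translation of a cluster. All factors are bounded in every $L^p$. This proves (6).

Put $y_\beta(s)=\beta^{-1}\log(1+\beta s)$, with $y_0(s)=s$. Multiply (6) by $(-s)^k/k!$ and sum over $k$. This shows that the law of $N_U$ determines $\mathbb E[F(N)e^{-\lambda y_\beta(gs)}]$ for small $s$, and hence, by analyticity, for all $s\ge0$.

The Poisson cluster representation gives $\mathbb E[F(N)e^{-y\lambda}]=e^{-\varphi(y)}\,\mathbb EF(N)$, where

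$$\varphi(y)=\nu_uy+\int\big(1-e^{-y\ell_C(0)}\big)F(C)\,Q(dC).$$

Consequently

$$\varphi(y_\beta(gs))=\varphi'(y_{\beta'}(g's))\qquad(s\ge0),\tag{7}$$

where the prime still denotes the second network.

As $y\to\infty$ we have $\varphi(y)\sim\nu_uy$. The left side of (7) thus grows linearly if $\beta=0$ and logarithmically otherwise. So $\beta$ and $\beta'$ are both zero or both positive. If both are zero, then $\nu_ug=\nu'_ug'$.

Suppose that both are positive. We claim that $\beta g=\beta'g'$. If not, we may assume $p=\beta'g'/(\beta g)<1$. Substituting $y=y_{\beta'}(g's)$ in (7) gives $\varphi'=\varphi\circ\psi$, where

$$\psi(y)=\frac1\beta\log\Big(1+\frac{e^{\beta'y}-1}{p}\Big)=\frac{\beta'}\beta\,y+\frac1\beta\sum_{k\ge1}\frac{(1-p)^k}{k}\big(1-e^{-k\beta'y}\big).$$

Compositions of Bernstein functions are Bernstein functions, and their Lévy measures are unique [SSV, Chapter 3]. Since $\varphi(y)-\nu_uy$ is a Bernstein function, so is $\varphi'-\nu_u\psi$. The Lévy measure of $\varphi'$ therefore has an atom at $\beta'$.

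This contradicts regularity. Under $Q'$, given the typed tree, the spike times have a joint density. If $\ell_C(0)=\beta'$, then some term of the sum defining $\ell_C(0)$ is positive. With all other times fixed, the time of that spike is confined to a positive level set of a kernel, which is null.

Thus $\nu_ug=\nu_u'g'$ for all $f$ in the first case, and $\beta g=\beta'g'$ for all $f$ in the second. Taking $f\equiv1$ shows that the constants agree, so $g=g'$. These values determine the law of $C_u^U$.

### Step 2. Removing the feedback

Let $H=V\setminus U$. Start from a spike $(i,s)$ with $i\in H$, and follow only descendants reached entirely within $H$. Call the result an *$H$-cluster*. Its input to $U$ is the random density

$$\Lambda_{i,s}=\sum_{(j,x)\text{ in the $H$-cluster}}\big(h_{ju}(\cdot-x)\big)_{u\in U}.$$

Define measures on nonzero inputs by

$$\Pi_0=\sum_{i\in H}\nu_i\int\operatorname{law}(\Lambda_{i,s})\,ds,\qquad \Pi_u=\sum_{i\in H}\int h_{ui}(s)\operatorname{law}(\Lambda_{i,s})\,ds\quad(u\in U).$$

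We show that $\Pi_0$, the $\Pi_u$, the rates on $U$ and the kernels within $U$ agree in the two networks.

Write $(\mathcal Ha)_i(s)=\sum_j\int h_{ij}(x)a_j(s+x)\,dx$. If $\|f-1\|_\infty$ is small, the exponential moment of $W$ shows that $a=G[f]-1$ is well defined and uniformly small. It solves

$$1+a=f\,e^{\mathcal Ha}.\tag{8}$$

This is the only uniformly small solution. Indeed, $\mathcal H$ is a strict contraction in the norm $\max_i\|a_i\|_\infty/q_i$, where $q=(I-\Gamma)^{-1}\mathbf 1$. The same uniqueness holds for the equations indexed by $H$ when a small $a_U$ is prescribed.

Take a small, continuous, compactly supported $v\ge0$ on $U\times\mathbb R$, and set

$$a_u=-v_u\quad(u\in U),\qquad a_i(s)=\mathbb Ee^{-\langle\Lambda_{i,s},v\rangle}-1\quad(i\in H).$$

Then $a$ is small and integrable, and the branching property gives $1+a_i=e^{(\mathcal Ha)_i}$ on $H$. Define $f_u=(1-v_u)e^{-(\mathcal Ha)_u}$ on $U$. Then $f-1$ is small and integrable, and uniqueness in (8) gives $G[f]=1+a$.

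Define $a'$ from the same $v$ in the second network. By Step 1, $G'_u[f]=G_u[f]=1-v_u$ on $U$. Uniqueness for the equations on $H'$ then gives $G'[f]=1+a'$. Comparing (8) in the two networks,

$$(\mathcal Ha)_u(0)=(\mathcal H'a')_u(0)\qquad(u\in U).$$

Also, $\sum_i\nu_i\int a_i=\int(F-1)\,dQ^U$ is the same in both networks. Up to sign, these two common quantities are

$$\sum_{j\in U}\int h_{uj}v_j+\int(1-e^{-\langle\Lambda,v\rangle})\,\Pi_u(d\Lambda),\qquad \sum_{j\in U}\nu_j\int v_j+\int(1-e^{-\langle\Lambda,v\rangle})\,\Pi_0(d\Lambda).$$

Replacing $v$ by $cv$ gives analytic functions of $c>0$, so the smallness restriction on $v$ can be dropped. Lévy–Khintchine uniqueness proves the claim.

### Step 3. Reading spikes from their input

**Lemma 8.** *Let $\sigma_1,\dots,\sigma_k\in L^1(U\times\mathbb R)$ be nonzero, with no two being translates of each other. There is a countable subgroup $S\subset\mathbb R$ such that the map*

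$$\{(a_1,s_1),\dots,(a_p,s_p)\}\longmapsto\sum_l\sigma_{a_l}(\cdot-s_l)$$

*is injective on finite configurations whose times lie in distinct cosets of $S$.*

*Proof.* The finitely supported measures on $\mathbb R$ with rational masses form an integral domain $\mathcal A$ under convolution. Let

$$\mathcal R=\Big\{c\in\mathcal A^k:\sum_ac_a*\sigma_a=0\Big\}.$$

If $q*c\in\mathcal R$ with $0\ne q\in\mathcal A$, then $c\in\mathcal R$, because the Fourier transform of $q$ has isolated zeros.

Choose a maximal $\mathcal A$-independent family $c^1,\dots,c^e$ in $\mathcal R$, and let $S$ be generated by its supports. Then $c\in\mathcal R$ exactly when $c^1,\dots,c^e,c$ are dependent, that is, when all their minors of order $e+1$ vanish. These are linear equations in $c$ with coefficients supported in $S$. Hence the restriction of any $c\in\mathcal R$ to a coset of $S$ again lies in $\mathcal R$.

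Apply this to the difference of two configurations with the same image. On each coset, each configuration has at most one point. The resulting relation forces both points to be absent, or both to be present and equal. ∎

Let $P=V_{n+1}\setminus U$ and $P'=V'_{n+1}\setminus U$. Each input $\Lambda$ is a sum of translated fingerprints, one for each $P$-spike of the $H$-cluster. Call the configuration of these spikes a *packet*.

Choose representatives $\sigma_a$ of the translation classes of fingerprints occurring in $P$ or $P'$, using the fingerprints of $P$ themselves where possible. Shift the clocks of $P'$ so that its fingerprints equal their representatives. This changes none of $N'_U,\Pi'_0,\Pi'_u$.

Time differences within a cluster have densities. So almost every packet has its times in distinct cosets of $S$. By Lemma 8, one map recovers the packet from $\Lambda$ in both networks. This map is Borel, by the Lusin–Souslin theorem. The measures $\Pi_0$ and $\Pi_u$ therefore induce the same measures on packets in the two networks.

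All rates are positive, so each fingerprint of a network occurs with positive $\Pi_0$-measure. By separation it belongs to exactly one neuron. This identifies $P$ with $P'$, and identifies their kernels into $U$.

Finally, $N_{U\cup P}$ can be generated as follows.

- Spikes of $U$ arrive at rates $\nu_u$, and packets arrive as a Poisson process governed by $\Pi_0$.
- Each spike $(u,s)$ with $u\in U$ produces a Poisson process of packets governed by $\Pi_u$, translated by $s$.
- Each spike in $U\cup P$ produces children in $U$ according to its kernels.

All these ingredients agree in the two networks. This proves the induction hypothesis for $n+1$. Eventually $U=V=V'$, and Step 2 identifies all rates and kernels. ∎

## 7. Proof of Theorem 4

Let $\mathcal F_t$ denote the history of the whole network up to time $t$.

### Part (a)

Let $n$ be the number of spikes in $[-A,0]$. After $m$ further spikes, the total intensity is at most $c(1+n+m)$. Given $\mathcal F_0$, the probability of at least $m$ spikes in $(0,\epsilon]$ is therefore at most $(c(n+m)\epsilon)^m$.

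The conditional density of exactly $k$ spikes, all of type $v$, at times $t_1<\dots<t_k$ in $(0,\epsilon]$ is

$$\prod_a\lambda_v(t_a)\,\exp\Big(-\sum_j\int_0^\epsilon\lambda_j\Big).$$

It tends to $\lambda_v(0)^k$, because the kernels are continuous and vanish at $0$. By dominated convergence, for every bounded function $F\geq0$ of the recorded past,

$$k!\,\epsilon^{-k}\,\mathbb E\big[F;\,N_v((0,\epsilon])=k\big]\longrightarrow\mathbb E[F\lambda_v(0)^k].$$

Since $\lambda_v(0)$ has a finite exponential moment, the joint law of the recorded past and $\lambda_v(0)$ is the same in both networks.

Suppose that $e=h_{uv}-h'_{uv}$ is not zero. It is Lipschitz and compactly supported. So the set $B$ of $x\in(-A,0)$ at which $x\mapsto e(-x)$ has a nonzero derivative has positive measure. Every level set of this function meets $B$ in a null set.

Consider the event $E$ that the only recorded spike in $(-A,0]$ is $(u,x)$ with $x\in B$, and that $\lambda_v(0)=\nu_v+h_{uv}(-x)$.

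In the first network, $E$ occurs whenever such a spike is the only spike of any type in $(-2A,0]$. This has positive probability, since $\nu_u>0$.

In the second network, $E$ forces $\lambda_v'(0)>0$, so the positive part is inactive. Hence $e(-x)$ must equal $\nu'_v-\nu_v$ plus the input to $v$ from the hidden spikes in $(-A,0]$. For independent Poisson processes this has probability zero, by Fubini's theorem. The law of the network on $(-A,0]$ is absolutely continuous with respect to that Poisson law. So $E$ has probability zero in the second network, a contradiction. ∎

### Part (b)

We reconstruct the state of the network backwards in time. Put $t_n=-n\delta$, $I_n=(t_{n+1},t_n)$, and

$$Y_j^n(s)=\nu_j+\sum_i\int_{(-\infty,t_n)}h_{ij}(s-x)\,N_i(dx).$$

Because of the delay, given $\mathcal F_{t_{n+1}}$, the spikes in $I_n$ form independent Poisson processes with bounded positive intensities $\phi(Y_j^{n+1})$. With $V_{-1}=\emptyset$, define

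$$Z_n=\Big(N_O|_{(-\infty,t_n)},\ \big(Y_j^n|_{(t_n,t_{d(j)})}\big)_{j\in V_{n-1}}\Big).$$

**Induction hypothesis.** There is an identification of $V_{n-1}$ with $V'_{n-1}$, preserving distances and recorded labels, under which $Z_n$ and $Z'_n$ have the same law and

$$h_{ij}=h'_{ij}\quad\text{on }\big(-\infty,(n-d(j))\delta\big),\qquad i,j\in V_{n-1}.\tag{9}$$

For $n=0$ this is the assumption of the theorem. Suppose that it holds for $n$.

*Reading the spikes in $I_n$.* A spike $(i,x)$ with $x\in I_n$ makes the vector of derivatives of $Y_j^n$ of orders $0,\dots,r$ jump by $J_{ij}$ at $x+\delta$. For $j\in V_{n-1}$, this time lies in the window $(t_n,t_{d(j)})$, and there are no other jumps in that window. Almost surely no two spikes are simultaneous.

Thus $Z_n$ reveals every spike of $V_n$ in $I_n$, together with its *signature*: its recorded label, if it has one, and the vector $(J_{ij})_{j\in V_{n-1}}$. The signature of a hidden neuron gives its distance and the onsets of its fingerprint, so distinct neurons have distinct signatures.

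Every signature occurs with positive probability. Matching signatures therefore identifies $V_n$ with $V'_n$. By (9), this extends the previous identification. Writing $\xi=N_{V_n}|_{I_n}$, the pair $(Z_n,\xi)$ has the same law in both networks.

*Extending the kernels.* We prove (9) for $n+1$. It is trivial when $d(j)=n$. So let $i\in V_n$ and $j\in V_{n-1}$, and put $e=h_{ij}-h'_{ij}$. Suppose that

$$a=\inf\{s:e(s)\ne0\}<(n+1-d(j))\delta.$$

Then $B=\{x\in I_n:x+a<t_{d(j)}\}$ is a nonempty open interval. Since $a\ge\delta$, the point $x+a$ lies in $(t_n,t_{d(j)})$ for all $x\in B$. The functions $e(\cdot-x)$, $x\in B$, therefore have pairwise distinct restrictions to that window.

Consider the event that $\xi$ is a single spike $(i,x)$ with $x\in B$, and that the $j$th path in $Z_n$ equals $\nu_j+h_{ij}(\cdot-x)$. In the first network it has positive probability, since it occurs when that spike is the only one in $(t_{n+1}-A,t_n)$.

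In the second network it requires $e(\cdot-x)=Y_j'^{\,n+1}-\nu_j$ on the window. Given $\mathcal F_{t_{n+1}}$, at most one $x\in B$ satisfies this, so the event has probability zero. This contradiction proves (9) for $n+1$.

*Stepping back.* We now know the kernels at all lags that join $I_n$ to the windows of $Z_n$. Subtracting the contribution of $\xi$ shows that

$$R=\Big(N_O|_{(-\infty,t_{n+1})},\ \big(Y_j^{n+1}|_{(t_n,t_{d(j)})}\big)_{j\in V_{n-1}}\Big)$$

is the same function of $(Z_n,\xi)$ in both networks. It is $\mathcal F_{t_{n+1}}$-measurable. Hence, for bounded $F\ge0$ and $0\le v\le1$,

$$\mathbb E\Big[F(R)\prod_{(j,x)\in\xi}(1-v_j(x))\Big]=\mathbb E\Big[F(R)\exp\Big(-\sum_{j\in V_n}\int_{I_n}v_j\,\phi(Y_j^{n+1})\Big)\Big].$$

The left side is the same in both networks. By analyticity in the scale of $v$ and uniqueness of Laplace functionals, so is the joint law of $R$ and the measures $\phi(Y_j^{n+1}(s))\,ds$ on $I_n$, $j\in V_n$.

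These measures determine the paths $Y_j^{n+1}|_{I_n}$, because the paths are right-continuous and $\phi$ is continuous and injective. Together with $R$, these paths form $Z_{n+1}$. The induction is complete.

For large $n$ we have $V_{n-1}=V=V'$, and (9) covers the whole support of every kernel. Finally, $Y_j^n(s)=\nu_j$ for $s>t_n+A$, so the $\nu_j$ agree as well. ∎

## References

[A] J. Ax, On Schanuel's conjectures, *Ann. of Math.* 93 (1971), 252–268.

[A+] M. Achab, E. Bacry, S. Gaïffas, I. Mastromatteo, J.-F. Muzy, Uncovering causality from multivariate Hawkes integrated cumulants, *J. Mach. Learn. Res.* 18 (2018).

[B+] B. Brinkman, F. Rieke, E. Shea-Brown, M. Buice, Predicting how and when hidden neurons skew measured synaptic interactions, arXiv:1702.00865.

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[BM] P. Brémaud, L. Massoulié, Stability of nonlinear Hawkes processes, *Ann. Probab.* 24 (1996), 1563–1588.

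[CS] *Common signals, spurious cross-excitation, and identification in multivariate Hawkes processes*, arXiv:2610.19428.

[HHL] J. Hladký, E. K. Hng, A. M. Limbach, Graphon branching processes and fractional isomorphism, preprint, 2024.

[HO] A. G. Hawkes, D. Oakes, A cluster process representation of a self-exciting process, *J. Appl. Probab.* 11 (1974), 493–503.

[HRR] N. R. Hansen, P. Reynaud-Bouret, V. Rivoirard, Lasso and probabilistic inequalities for multivariate point processes, *Bernoulli* 21 (2015), 83–143.

[JH] S. Jin, B. Huang, Causal structure learning in Hawkes processes with complex latent confounder networks, arXiv:2508.11727.

[JHR] S. Jovanović, J. Hertz, S. Rotter, Cumulants of Hawkes point processes, arXiv:1409.5353.

[K] O. Kallenberg, *Random Measures, Theory and Applications*, Springer, 2017.

[L+] J. Linkerhägner, M. Bortolasi, L. Baldassari, M. V. de Hoop, I. Dokmanić, On minimal observation time for recovering latent Hawkes networks, arXiv:2605.08400.

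[LP] G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.

[M] S. W. Mogensen, Instrumental processes using integrated covariances, arXiv:2211.00740.

[MS] E. Mossel, A. Sridhar, Detecting mutual excitations in non-stationary Hawkes processes, arXiv:2601.11717.

[N] D. Q. Nykamp, A mathematical framework for inferring connectivity in probabilistic neuronal networks, *Math. Biosci.* 205 (2007), 204–251.

[PL] J. W. Pillow, P. E. Latham, Neural characterization in partially observed populations of spiking neurons, *NIPS* 20 (2007).

[RMB] P. Reynaud-Bouret, A. Muzy, I. Bethus, Towards a mathematical definition of functional connectivity, *C. R. Math.* 359 (2021), 481–492.

[RRS] J. Rousseau, V. Rivoirard, D. Sulem, Estimation in linear high dimensional Hawkes processes: a Bayesian approach, arXiv:2510.24182.

[SSV] R. Schilling, R. Song, Z. Vondraček, *Bernstein Functions*, 2nd ed., De Gruyter, 2012.
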